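# Borg's problem for integro-differential operators: existence for every kernel, uniqueness only for the zero kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a real potential $q$ from two spectra of $-y''+qy+Ky$, where $K$ is a known integral operator with a real square-integrable kernel. We prove that the classical Marchenko–Ostrovskii conditions on the spectra imply solvability for every $K$, however large. For generic data the number of solutions is finite; it is odd if the spectra interlace and even otherwise. We then prove that Borg's uniqueness theorem holds if and only if $K=0$. Uniqueness and uniform stability survive when $K$ is small relative to the data. For convolution kernels, even the spectra of all two-point boundary problems need not determine $q$, and we find the sharp support threshold for this failure.

## 1. Introduction

Let $\mathfrak K$ be the space of operators $(Ky)(x)=\int_0^\pi K(x,t)y(t)\,dt$ with real kernel in $L^2((0,\pi)^2)$, with the Hilbert–Schmidt norm $\|K\|_2$. For $j=0,1$ consider
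$$L_j(q,K)y=-y''+qy+Ky,\qquad y\in H^2(0,\pi),\quad y(0)=y^{(j)}(\pi)=0 .$$
We call $K$ *Volterra* if $K(x,t)=0$ for $t>x$. The main example is the convolution $Ky=M*y=\int_0^xM(x-t)y(t)\,dt$ with $M\in L^2(0,\pi)$.

### Known results

For $K=0$, the two spectra determine $q$ (Borg [1]). Marchenko and Ostrovskii characterized the possible pairs of spectra [12, Theorem 3.4.1]. Savchuk and Shkalikov [15] and Hryniv [8] proved uniform stability.

For $K\ne0$, the recovery of a convolution kernel $M$ with $q$ known is well understood. Yurko [18] proved uniqueness and local solvability, and Buterin proved global solvability [2] and uniform full stability [3]. The global results use the fact that $M$ can be found step by step along the interval.

The recovery of $q$ with $K$ known has no such structure. As stressed in [3], the classical global methods do not work for nonlocal operators. The closest results I know are the following.

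- Kuryshova [11] obtained a local solution of this problem, with stability, for Volterra $K$.
- Yurko [19] and Ignatiev and Sovetnikova [9] also treat inverse problems for such operators. To my knowledge their uniqueness results require analytic coefficients, although I have not checked their exact hypotheses. Theorem 2 shows that some restriction on $q$ is unavoidable.
- Polyakov [13] proved uniqueness and local stability for perturbations of small norm, under a non-degeneracy condition.
- For a different nonlocal expression, $-y''+q(x)y(x-a)$, Djurić and Buterin [5] constructed distinct potentials with the same two spectra.

I know of no earlier global existence theorem for this problem, and of no earlier counterexample to uniqueness.

### Notation

Adding a constant to $q$ shifts both spectra, so we work in the space $Q$ of real functions in $L^2(0,\pi)$ with mean zero. Put $e_{n,j}=(n-j/2)^2$.

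Let $\mathcal S$ be the set of pairs $\sigma=(\sigma_0,\sigma_1)$ of conjugation-invariant multisets in $\mathbb C$ that can be enumerated as $\sigma_j=\{\lambda_{n,j}\}_{n\ge1}$ with
$$\sum_{n,j}|\lambda_{n,j}-e_{n,j}|^2<\infty. \tag{1}$$
Write $\sigma\in\mathcal S_r$ if this sum is at most $r^2$ for some enumeration. The distance between two points of $\mathcal S$ is the infimum of the $\ell^2$ distances between their enumerations. We use three subsets of $\mathcal S$.

- $\mathcal I$ consists of the real data with
$$\lambda_{1,1}<\lambda_{1,0}<\lambda_{2,1}<\lambda_{2,0}<\cdots. \tag{2}$$
- $\mathcal W$ consists of the real data that satisfy (2) with non-strict inequalities.
- $\mathcal Z$ consists of the data for which $\sigma_0$ and $\sigma_1$ have a common real point.

On $\mathcal I$ we use the increasing enumerations, and $\|\sigma-\tilde\sigma\|$ is their $\ell^2$ distance. Let $\mathcal I(r,h)$ be the part of $\mathcal I$ where the sum (1) is at most $r^2$ and consecutive terms of (2) differ by at least $h$.

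Let $F_K(q)=F(q,K)$ be the pair of spectra of $L_0(q,K)$ and $L_1(q,K)$, with algebraic multiplicities. By Lemma 1 below, $F$ maps $Q\times\mathfrak K$ into $\mathcal S$.

### New results

**Theorem 1 (global existence).** *Let $K\in\mathfrak K$ be arbitrary.*

*(a) For every $\sigma\in\mathcal I$ there is $q\in Q$ with $F_K(q)=\sigma$.*

*(b) There is an open dense set $\mathcal R_K\subset\mathcal S$ such that, for $\sigma\in\mathcal R_K$, the equation $F_K(q)=\sigma$ has finitely many solutions, which locally depend analytically on $\sigma$. Their number is odd if $\sigma\in\mathcal I$ and even otherwise.*

*(c) The set $F_K^{-1}(\mathcal R_K)$ is open and dense in $Q$.*

**Theorem 2 (Borg's theorem characterizes locality).** *The map $F_K$ is injective if and only if $K=0$. If $K\neq0$ is Volterra, there is a nonempty open set of potentials in $Q$, each of which has the same two spectra as some other potential in $Q$.*

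Thus every nonzero real kernel $M\in L^2$, however small or smooth, destroys uniqueness. The next theorem shows where uniqueness survives. It is the counterpart for $q$ of the main theorem of [3], and it assumes no bound on $q$.

**Theorem 3 (uniform full stability).** *For all $r,h>0$ there are $\varepsilon,C>0$ with the following property. If $\sigma\in\mathcal I(r,h)$ and $\|K\|_2\le\varepsilon$, exactly one $q\in Q$ satisfies $F(q,K)=\sigma$. For any two such triples,*
$$\|q-\tilde q\|\le C\big(\|\sigma-\tilde\sigma\|+\|K-\tilde K\|_2\big).$$

Finally, consider the equation $-y''+qy+M*y=\lambda y$. Its monodromy matrix $\Phi(\lambda;q,M)$ maps $(y(0),y'(0))$ to $(y(\pi),y'(\pi))$. It determines the spectrum for every two-point boundary condition.

**Theorem 4 (all boundary spectra).**

*(a) For every $a\in(0,2\pi/3)$ there are a real $M\in C_c^\infty(a,\pi)$ and a nonzero $q\in Q$ with $\Phi(\cdot\,;q,M)=\Phi(\cdot\,;-q,M)$.*

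*(b) If $M\in L^2$ vanishes on $(0,2\pi/3)$, then $M$ and $\Phi$ determine $q$.*

In particular, no collection of two-point boundary spectra determines the pair $(q,M)$ in general.

All coefficients here are real, as in Borg's theorem. Complex kernels, which [3] allows, are not treated.

### Method

The main step is an a priori estimate (Proposition 5). If the spectral data stay bounded while $\|q\|\to\infty$, then a state concentrates at $x=0$. A compact operator does not see such a state in the limit, so the two perturbed spectra must collide. Hence $F_K$ is proper away from $\mathcal Z$ and has a degree there that does not depend on $K$.

Degree theory was used for matrix inverse eigenvalue problems by Friedland [6]. The study of spectral data as an analytic map follows Pöschel and Trubowitz [14]. Its combination with a priori estimates follows Kargaev and Korotyaev [10].

We use the classical theory in the following form.

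**Theorem A** ([1], [12], [15]; see [8, §2.3 and Theorem 2.1, with $s=1$]). *The map $F_0$ is a bijection of $Q$ onto $\mathcal I$. It maps every bounded set into some $\mathcal I(r,h)$. Its inverse is bounded and Lipschitz on every $\mathcal I(r,h)$.*

The papers [8, 15] use square roots of eigenvalues. Our form follows by adding a fixed constant to the potentials, so that all eigenvalues are at least $1$.

## 2. The spectral map

The normalized eigenfunctions of $L_j(0,0)$ are $\phi_{n,j}=\sqrt{2/\pi}\,\sin(n-j/2)x$. For $q$ of mean zero put
$$(Aq)_{n,j}=\langle q\phi_{n,j},\phi_{n,j}\rangle=-\frac1\pi\int_0^\pi q(x)\cos(2n-j)x\,dx .$$
Then $A:Q\to\ell^2\oplus\ell^2$ is an isomorphism. Put also $(\operatorname{diag}K)_{n,j}=\langle K\phi_{n,j},\phi_{n,j}\rangle$. This defines a bounded linear map $\mathfrak K\to\ell^2\oplus\ell^2$.

Let $D_{n,j}=\{|\lambda-e_{n,j}|<n/2\}$. For fixed $j$ these discs have disjoint closures, which do not meet the circles $|\lambda|=e_{N,j}+N$ for $N\ge2$.

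**Lemma 1.** *For each $r$ there are $N_r\ge2$ and $C_r$ with the following property. Let $q$ and $K$ be complex, with $\int q=0$ and $\|q\|,\|K\|_2\le r$, and let $N\ge N_r$. Then the spectrum of $L_j(q,K)$ consists of $N$ eigenvalues in $|\lambda|<e_{N,j}+N$ and one simple eigenvalue $\lambda_{n,j}$ in each $D_{n,j}$, $n>N$. Moreover,*
$$|\lambda_{n,j}-e_{n,j}-(Aq+\operatorname{diag}K)_{n,j}|\le C_r/n\qquad(n>N).$$

*Proof.* Omit $j$. The operator $V=q+K$ maps $L^\infty$ to $L^2$ with norm at most $3r$. For $R(\lambda)=(L(0,0)-\lambda)^{-1}$ we have
$$\|R(\lambda)\|_{L^2\to L^\infty}^2\le\frac2\pi\sum_m|e_m-\lambda|^{-2}.$$
By dominated convergence, the sum tends to zero as $|\lambda|\to\infty$ outside the discs. On $\partial D_n$ it is $O(n^{-2})$, because $|e_m-e_n|\ge n|m-n|$.

Hence, for large $|\lambda|$ outside the discs and $0\le\theta\le1$, the operator $L(0,0)+\theta V$ has the resolvent $R(I+\theta VR)^{-1}$. The ranks of the Riesz projections do not depend on $\theta$, which gives the count.

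Integrating the difference of the resolvents over $\partial D_n$ gives an eigenfunction $y$ with $\|y-\phi_n\|_\infty=O(1/n)$. The estimate now follows from $(\lambda_n-e_n)\langle y,\phi_n\rangle=\langle Vy,\phi_n\rangle$. ∎

**Charts.** For $N\ge2$ let $U_N\subset\mathcal S$ consist of the data located as in Lemma 1. These sets are open, increase with $N$, and cover $\mathcal S$. For $\sigma\in U_N$ and $n>N$, the point in $D_{n,j}$ is real by conjugation symmetry.

Define $\chi_N(\sigma)\in\ell^2\oplus\ell^2$ as follows. For $n>N$ its $(n,j)$ coordinate is $\lambda_{n,j}-e_{n,j}$. For $n\le N$ it is the sum of the $n$-th powers of the $N$ low points of $\sigma_j$.

By Newton's identities and continuity of roots, $\chi_N$ is a homeomorphism onto an open set. The transition from $\chi_N$ to $\chi_{N+1}$ adjoins one simple root to each of two polynomials, so it is an analytic diffeomorphism onto its image. Thus $\mathcal S$ is a separable real-analytic Hilbert manifold.

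**Lemma 2.** *The map $F$ is real-analytic. For $\|q\|,\|K\|_2<r$ and $N\ge N_r$,*
$$\chi_NF(q,K)=Aq+\operatorname{diag}K+\Psi(q,K),\qquad|\Psi_{n,j}|\le C_{r,N}/n. \tag{3}$$
*The map $\Psi$ and its derivatives are compact. In particular, $F_K$ is a Fredholm map of index zero.*

*Proof.* Formula (3) follows from Lemma 1, also for complex $(q,K)$. Each coordinate is holomorphic, since up to a constant it is the trace of a power of $L_j$ on a finite-dimensional Riesz subspace. A bounded map into $\ell^2$ with holomorphic coordinates is holomorphic. The bound in (3) and Cauchy's estimate give the compactness assertions. ∎

We need three elementary facts.

- $\mathcal I$ is open, $\mathcal W$ is closed, and $\mathcal I=\mathcal W\setminus\mathcal Z$. So membership in $\mathcal I$ is locally constant off $\mathcal Z$.
- $\mathcal Z$ is closed and nowhere dense. Indeed, on $\mathcal S_r$ all common points lie in a fixed bounded set, and small shifts of finitely many points remove them.
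- The interior of $\mathcal W$ is $\mathcal I$. Suppose two consecutive terms of the chain equal $z$. In the spectrum containing the first of them, move all copies of $z$ slightly to the right. The result is not in $\mathcal W$.

**Volterra kernels.** Write $\lambda=\rho^2$ and $s(x)=\rho^{-1}\sin\rho x$. For Volterra $K$, the solution $S(x,\lambda)$ with $S(0)=0$, $S'(0)=1$ is the unique solution of $S=s+s*(VS)$, where $V=q+K$. By successive approximations it is entire in $(\lambda,q,K)$ and bounded on bounded sets. Uniformly for bounded $(q,K)$, as $|\rho|\to\infty$,
$$\begin{aligned}S(x,\lambda)&=s(x)+O(|\rho|^{-2}e^{|\operatorname{Im}\rho|x}),\\ S'(\pi,\lambda)&=\cos\rho\pi+\int_0^\pi\cos\rho(\pi-x)\,(Vs)(x)\,dx+O(|\rho|^{-2}e^{|\operatorname{Im}\rho|\pi}).\end{aligned}\tag{4}$$
As usual, the eigenvalues of $L_j$ are the zeros of $\Delta_j(\lambda)=S^{(j)}(\pi,\lambda)$, with multiplicities. For real coefficients, (4) gives $\Delta_j(\lambda)>0$ for large negative $\lambda$.

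## 3. The a priori estimate

We first compare perturbed and classical spectra, with constants independent of $q$.

**Lemma 3.** *For each $r$ there is $r'$ with the following property. If $q\in Q$, $\|K\|_2\le r$ and $F(q,K)\in\mathcal S_r$, then the increasing eigenvalues $t_{n,j}$ of $L_j(q,0)$ satisfy $\sum|t_{n,j}-e_{n,j}|^2\le r'^2$.*

*Proof.* Fix $j$ and let $H=L_j(q,0)$, with orthonormal eigenfunctions $\psi_n$. Enumerate the eigenvalues $\lambda_n$ of $H+K$ so that $\sum|\lambda_n-e_n|^2\le r^2$.

For $0\le\theta\le1$, the spectrum of $H+\theta K$ lies in the union of the closed discs of radius $r$ about the $t_n$. The components of this union are bounded, since $t_{n+1}-t_n\to\infty$. A component with $m$ centres has diameter at most $2mr$ and, by homotopy, contains exactly $m$ of the $\lambda_n$.

Any $m$ of the $e_n$ span an interval of length at least $m(m-1)$. Hence $m(m-1)\le2mr+2r$, so $m\le2r+2$. The $t_n$ can therefore be matched bijectively with the $e_n$ within a distance $C=C(r)$. Since both sequences increase, $|t_n-e_n|\le C$.

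For $n\ge n_0(r)$ and $m\ne n$ we now have $|\lambda_n-t_m|\ge n/2$. Write a unit eigenvector of $H+K$ for $\lambda_n$ as $y=\alpha\psi_n+w$ with $w\perp\psi_n$. From $(H-\lambda_n)y=-Ky$ we get $\|w\|\le2r/n$. After increasing $n_0$, this gives $|\alpha|\ge1/2$. Then
$$|\lambda_n-t_n|=|\alpha|^{-1}|\langle Ky,\psi_n\rangle|\le2\|K^*\psi_n\|.$$
Since $\sum\|K^*\psi_n\|^2\le r^2$, the lemma follows. ∎

The next lemma concerns only the classical operator. Its proof uses the positivity that underlies the Gelfand–Levitan method.

**Lemma 4 (concentration).** *Let $q_k\in Q$, and let $t^k_{n,j}$ be the eigenvalues of $L_j(q_k,0)$. Suppose that $|t^k_{n,j}-e_{n,j}|\le C$ and that $t^k_{n,j}\to t_{n,j}$ for all $n,j$. Suppose that $z$ occurs in both limit sequences. Then for each $j$ there are unit vectors $y_k$ with*
$$\|(L_j(q_k,0)-z)y_k\|\to0,\qquad\|y_k\|_{L^2(\delta,\pi)}\to0\quad\text{for every }\delta\in(0,\pi).$$

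*Proof.* **Step 1: norming constants.** The classical characteristic functions are
$$\Delta_j^k(\lambda)=\pi^{1-j}\prod_n\frac{t^k_{n,j}-\lambda}{e_{n,j}} .$$
They converge locally uniformly to the corresponding products with zeros $t_{n,j}$.

Fix $j$ and write $t_n^k=t^k_{n,j}$. Let $\varphi_k(x,\lambda)$ solve $-\varphi''+q_k\varphi=\lambda\varphi$, with Cauchy data at $\pi$ equal to $(0,-1)$ if $j=0$ and $(1,0)$ if $j=1$. The normalized eigenfunctions are $\psi_n^k=b_n^k\varphi_k(\cdot,t_n^k)$ with $b_n^k>0$.

A dot denotes $\partial_\lambda$. The identity $\int_0^\pi S^2=\Delta_1\dot\Delta_0-\Delta_0\dot\Delta_1$ gives
$$(b_n^k)^2=(-1)^j\,\Delta^k_{1-j}(t_n^k)/\dot\Delta^k_j(t_n^k). \tag{5}$$
For $q=0$ this equals $\frac2\pi n^{2-2j}$. The ratio of (5) to this value is
$$\prod_m\frac{t^k_{m,1-j}-t^k_{n,j}}{e_{m,1-j}-e_{n,j}}\ \prod_{m\ne n}\frac{e_{m,j}-e_{n,j}}{t^k_{m,j}-t^k_{n,j}}=1+O\Big(\frac{\log n}n\Big),$$
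uniformly in $k$. Here we used $\sum_{p'\ne p}|p'^2-p^2|^{-1}=O(p^{-1}\log p)$, with $p=2n-j$.

We can therefore fix $N$ and $c>0$ such that, for all $n>N$ and all $k$,
$$\rho_n^k:=\sqrt{t_n^k}\ge1,\qquad b_n^k\ge c\,(\rho_n^k)^{1-j}.$$

**Step 2: a sampling inequality.** Let $u=\sin$ if $j=0$ and $u=\cos$ if $j=1$. Put $T=\pi-\delta$, and define $W_k:L^2(0,T)\to\ell^2$ by
$$(W_kf)_n=\int_0^Tf(x)u(\rho_n^kx)\,dx\quad(n>N),\qquad(W_kf)_n=0\quad(n\le N).$$
We have $|\rho_n^k-(n-j/2)|\le C'/n$. Hence $W_k$ converges in norm to the operator $W$ defined by the limits $\rho_n$. Also, $W$ differs by a Hilbert–Schmidt operator from a nonzero multiple of an isometry, so it has closed range.

The operator $W$ is injective. Indeed, if $Wf=0$, the entire function $\int_0^Tf(x)u(\rho x)\,dx$ is $O(e^{T|\operatorname{Im}\rho|})$ and has at least $2R-O(1)$ zeros in $|\rho|\le R$. Unless $f=0$, Jensen's formula gives $2R-O(\log R)\le2TR/\pi$. This is impossible because $T<\pi$.

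Thus $W$ is bounded below, and $\|f\|\le C_\delta\|W_kf\|$ for all large $k$.

Now let $g\in L^2$ be real and supported in $[\delta,\pi]$. The classical transformation operator [12, Chapter 1] has the form
$$\varphi_k(\pi-x,\rho^2)=\rho^{j-1}\Big(u(\rho x)+\int_0^xP_k(x,t)u(\rho t)\,dt\Big)$$
with a continuous kernel $P_k$. It provides $f_k\in L^2(0,T)$ such that
$$\hat f_k(\lambda):=\int_0^\pi g(x)\varphi_k(x,\lambda)\,dx=\int_0^Tf_k(x)\rho^{j-1}u(\rho x)\,dx .$$
By Parseval's identity,
$$\|g\|^2=\sum_n|b_n^k\hat f_k(t_n^k)|^2\ge c^2\|W_kf_k\|^2 .$$
Consequently, for all large $k$,
$$\|f_k\|\le C_\delta'\|g\|. \tag{6}$$
No bound on $q_k$ has been used.

**Step 3: the concentrating vector.** Let $X=\{n:t_{n,j}=z\}$, a finite nonempty set. By (5), $\sum_{n\in X}(b_n^k)^2$ is a constant times the integral of $\Delta^k_{1-j}/\Delta^k_j$ over a small fixed circle about $z$. It is therefore bounded.

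If $X$ has one element, the limiting integrand is holomorphic at $z$, so $b_n^k\to0$ for that element. If $X$ has more elements, some unit vector is orthogonal to $(b_n^k)_{n\in X}$. In both cases there are real unit vectors $(\alpha_n^k)_{n\in X}$ with $\sum_X\alpha_n^kb_n^k\to0$.

Put $y_k=\sum_X\alpha_n^k\psi_n^k$. Then $\|y_k\|=1$ and $(L_j(q_k,0)-z)y_k\to0$. Moreover,
$$\langle g,y_k\rangle=\hat f_k(z)\sum_X\alpha_n^kb_n^k+\sum_X\alpha_n^kb_n^k\big(\hat f_k(t_n^k)-\hat f_k(z)\big).$$
By (6), $\hat f_k$ and its derivative are $O(\|g\|)$ near $z$, uniformly in large $k$. So the right side tends to zero uniformly for $\|g\|\le1$. ∎

**Proposition 5.** *Suppose that $K_k\to K$ in $\mathfrak K$, that $\sigma^k=F(q_k,K_k)\in\mathcal S_r$, and that $\|q_k\|\to\infty$. Then there is $z\in\mathbb R$ such that, along a subsequence, $\operatorname{dist}(z,\sigma^k_j)\to0$ for both $j=0$ and $j=1$.*

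*Proof.* By Lemma 3, the classical data $F_0(q_k)$ are bounded in $\ell^2$. Pass to a subsequence along which every $t^k_{n,j}$ converges.

If the two limit sequences were disjoint, the classical data would lie in a fixed $\mathcal I(r',h)$. Theorem A would then bound $q_k$. So the limit sequences have a common point $z$.

Fix $j$ and take $y_k$ from Lemma 4. These vectors tend weakly to zero. Since $K$ is compact, $K_ky_k\to0$ in norm, and therefore
$$(L_j(q_k,K_k)-z)y_k\to0. \tag{7}$$

The operators need not be normal, so we must still pass from (7) to true eigenvalues. Identify $L^2$ with $\ell^2$ through the basis $(\psi_n^k)_n$, and let $\tilde K_k$ be the matrix of $K_k$. Along a subsequence, $\tilde K_k\to\tilde K$ in the weak operator topology.

Choose $c$ with $t^k_{n,j}+c\ge1+2\sup_k\|K_k\|$ for all $n,k$. The diagonal operators $B_k$ with entries $(t^k_{n,j}+c)^{-1/2}$ converge in norm to a compact operator $B$. Hence $B_k\tilde K_kB_k\to B\tilde KB$ in norm, and these operators have norm at most $1/2$. Thus the matrices of the resolvents $(L_j(q_k,K_k)+c)^{-1}$, namely
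$$G_k=B_k(I+B_k\tilde K_kB_k)^{-1}B_k,$$
converge in norm to a compact operator $G$.

By (7), $(z+c)^{-1}$ is an approximate eigenvalue of $G$. Being nonzero, it is an isolated point of the spectrum of $G$. Convergence of Riesz projections shows that the $G_k$ have eigenvalues tending to it. ∎

**Corollary 6 (properness).** *If $K_k\to K$ and $F(q_k,K_k)\to\sigma\notin\mathcal Z$, then $(q_k)$ has a convergent subsequence.*

*Proof.* By Proposition 5, $(q_k)$ is bounded. Use (3), with $N$ so large that also $\sigma\in U_N$. Its left side converges, $\operatorname{diag}K_k$ converges, and $\Psi(q_k,K_k)$ lies in a compact set. So $(Aq_k)$ has a convergent subsequence, and $A$ is an isomorphism. ∎

## 4. Proof of Theorem 1

We use the Sard–Smale theorem [17]: the regular values of a smooth Fredholm map between separable Hilbert manifolds form a residual set.

**(b)** Let $\mathcal R_K$ be the set of regular values of $F_K$ outside $\mathcal Z$. It is dense. For $\sigma\in\mathcal R_K$, the fibre $F_K^{-1}(\sigma)$ is compact by Corollary 6 and discrete by the inverse function theorem. Hence it is finite.

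Choose disjoint neighbourhoods of its points on which $F_K$ is an analytic diffeomorphism. By Corollary 6, these neighbourhoods contain all preimages of data close enough to $\sigma$. Therefore $\mathcal R_K$ is open, the number of solutions is locally constant on it, and the solutions are locally analytic in $\sigma$.

To find the parity, consider $\mathcal F(\theta,q)=F(q,\theta K)$. This is a Fredholm map of index one on $\mathbb R\times Q$. Moving $\sigma$ slightly changes neither the number of solutions nor whether $\sigma\in\mathcal I$. So we may assume that $\sigma$ is also a regular value of $\mathcal F$ and of $F_0$.

Then $\mathcal F^{-1}(\sigma)\cap([0,1]\times Q)$ is a one-dimensional manifold with boundary
$$\big(\{0\}\times F_0^{-1}(\sigma)\big)\cup\big(\{1\}\times F_K^{-1}(\sigma)\big).$$
It is compact by Corollary 6, so its boundary has an even number of points. By Theorem A, $F_0^{-1}(\sigma)$ has one point if $\sigma\in\mathcal I$ and is empty otherwise. This proves (b).

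**(a)** By (b), the range of $F_K$ contains the dense subset $\mathcal R_K\cap\mathcal I$ of $\mathcal I$. Since $\mathcal I\cap\mathcal Z=\emptyset$, Corollary 6 shows that it contains all of $\mathcal I$.

**(c)** Openness is clear. By (b) there is a point $q_0$ at which $dF_K$ is invertible. Let $q\in Q$. In a chart as in (3), the family $dF_K(q_0+\theta(q-q_0))$ is holomorphic near $[0,1]$ and has the form $A+{}$compact. By the analytic Fredholm theorem, it is invertible for all but finitely many $\theta\in[0,1]$.

Thus the regular points of $F_K$ are dense. Near each of them $F_K$ is a diffeomorphism, so $F_K^{-1}(\mathcal R_K)$ is dense. ∎

## 5. Proof of Theorem 2

For $K=0$, a nontrivial solution cannot have zero Cauchy data at $\pi$. The next lemma shows that this property fails for every other kernel, up to transposition.

**Lemma 7.** *Let $K\ne0$. After possibly replacing $K$ by $K^*$, which is unnecessary if $K$ is Volterra, the following holds. For all small $\xi=(\xi_0,\xi_1)\in\mathbb R^2$ there are real $q_\xi\in L^2$ and $y_\xi\in H^2$, continuous in $\xi$, such that*
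$$-y_\xi''+q_\xi y_\xi+Ky_\xi=0,\qquad y_\xi(0)=0,\qquad(y_\xi(\pi),y_\xi'(\pi))=\xi,$$
*and $y_\xi'(0)$ is a nonzero constant.*

*Proof.* We construct $y$ so that $y''=Ky$ near all its zeros, and then put $q=(y''-Ky)/y$. Write $(J_cf)(x)=\int_c^x(x-t)f(t)\,dt$ and $J=J_\pi$. Note that $\|J\|\le\pi^2$, and that $Jf$ on $(a,\pi)$ depends only on $f$ on $(a,\pi)$.

**Step 1.** Let $b\in(0,\pi]$ be the least number such that the kernel vanishes a.e. outside $(0,b)^2$. Choose $a_1\in(0,b)$ so close to $b$ that both $1_{(a_1,\pi)}K$ and $1_{(a_1,\pi)}K^*$ have norm less than $\pi^{-2}$.

The kernel is not a.e. zero on $\{\max(x,t)>a_1\}$. After transposing if necessary, it is not a.e. zero on $\{x>a_1,\ t<x\}$. So it is not a.e. zero on some rectangle $(a_2,\pi)\times(0,a_2)$ with $a_2\ge a_1$.

Choose a real $g\in L^2$ supported in $[0,a_2]$ with $Kg\not\equiv0$ on $(a_2,\pi)$. By contraction, solve
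$$w=g+1_{(a_2,\pi)}JKw .$$
On $(a_2,\pi)$ the function $w=JKw$ is continuous. It is not identically zero there, since otherwise $w=g$ and $Kg=0$ on $(a_2,\pi)$. Changing the sign of $g$ if needed, choose $a_2<a'<a<\pi$ with $w>0$ on $[a',a]$.

**Step 2.** Take a smooth $\eta$ with $0\le\eta\le1$, $\eta=0$ on $[0,a']$ and $\eta=1$ on $[a,\pi]$. Then $\|\eta JK\|<1$ and $w=\eta JKw+(1-\eta)w$.

Approximate $w$ in $L^2$ by a real polynomial $p$ that vanishes at $0$, is positive on $[a',a]$, and has only simple zeros. Define $y^0$ by
$$y^0=\eta JKy^0+(1-\eta)p .$$
If the approximation is close enough, $JKy^0$ is uniformly close to $JKw$ and hence positive on $[a',a]$. Thus $y^0>0$ on $[a',a]$, while $y^0=p$ on $[0,a']$. The zeros of $y^0$ in $[0,a]$ are therefore simple zeros $0=x_1<\dots<x_m<a'$.

**Step 3.** Take smooth functions $\eta_i$ with disjoint supports in $[0,a')$, with $\eta_i=1$ near $x_i$. Let $U$ be the open $\delta$-neighbourhood of $\{x_1,\dots,x_m\}$ in $[0,\pi]$. Consider the equation
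$$y=\eta\,\big(\xi_0+\xi_1(x-\pi)+JKy\big)+(1-\eta)p+\sum_i\eta_iJ_{x_i}\big[1_U(Ky-p'')\big].$$
Since $\|1_UK\|\to0$ as $\delta\to0$, for small $\delta$ it has a unique solution $y_\xi\in L^2$. The equation shows that $y_\xi\in H^2$ and that $y_\xi$ is affine in $\xi$.

As $(\delta,\xi)\to0$, we have $y_\xi\to y^0$ in $L^2$, and then in $C^1$ by the equation. Also $y_\xi(x_i)=0$ and $y_\xi'(x_i)=p'(x_i)\ne0$. So for a fixed small $\delta$ and all small $\xi$, the function $y_\xi$ has no other zeros in $[0,a]$.

By construction, $y_\xi''=Ky_\xi$ on $U\cup(a,\pi)$, and the Cauchy data of $y_\xi$ at $\pi$ equal $\xi$. On the compact set $[0,a]\setminus U$, where $y_\xi$ does not vanish, put $q_\xi=(y_\xi''-Ky_\xi)/y_\xi$. Elsewhere put $q_\xi=0$. ∎

*Proof of Theorem 2.* The map $F_0$ is injective by Theorem A. Let $K\ne0$. Since $L_j(q,K^*)=L_j(q,K)^*$ and the spectra are conjugation-invariant, $F_{K^*}=F_K$. So we may assume the conclusion of Lemma 7.

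For $\xi=0$, the lemma gives a common eigenfunction of $L_0$ and $L_1$. Subtracting the mean of the potential, we obtain $q_*\in Q$ with $F_K(q_*)\in\mathcal Z$.

*Case 1: the open set $\Omega=F_K^{-1}(\mathcal S\setminus\mathcal W)$ is nonempty.* By Theorem 1(c), the set $\Omega\cap F_K^{-1}(\mathcal R_K)$ is open and nonempty. By Theorem 1(b), the fibre through each of its points has an even number of elements, hence at least two.

*Case 2: $F_K(Q)\subset\mathcal W$.* Suppose that $F_K$ is injective. Schauder's invariance of domain theorem states that an injective compact perturbation of the identity on an open subset of a Banach space is an open map. By (3), $F_K(Q)$ is then open. So it lies in the interior of $\mathcal W$, which is $\mathcal I$. This contradicts $F_K(q_*)\in\mathcal Z$.

Hence $F_K$ is not injective. It remains to show that Case 2 cannot occur for Volterra $K$.

Suppose it does. By shifting, the spectra then weakly interlace for real potentials of any mean. Let $z_1(\xi)\le z_2(\xi)\le\cdots$ be the resulting chain for $q_\xi$. Its terms are continuous in $\xi$. Let $\nu(\xi)$ be the number of negative terms.

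Since $y_\xi=y_\xi'(0)S(\cdot,0)$, we have
$$(\Delta_0(0),\Delta_1(0))=\xi/y_\xi'(0).$$
Let $\xi$ go once around a small circle about the origin. On each of the four arcs between the coordinate axes, $\nu$ is constant, and
$$\operatorname{sgn}\Delta_0(0)=(-1)^{\lfloor\nu/2\rfloor},\qquad\operatorname{sgn}\Delta_1(0)=(-1)^{\lceil\nu/2\rceil}.$$
So the residues $\nu\equiv0,1,2,3\pmod4$ correspond to the four quadrants in cyclic order.

On an axis exactly one term of the chain vanishes, because two vanishing terms would force $\Delta_0(0)=\Delta_1(0)=0$. Hence $\nu$ changes by at most one at each crossing. The four changes must therefore all be $+1$ or all be $-1$. This is impossible on a closed loop. ∎

## 6. Proof of Theorem 3

Existence follows from Theorem 1(a).

There are $\varepsilon_0,R>0$ such that $\|K\|_2\le\varepsilon_0$ and $F(q,K)\in\mathcal I(r,h)$ imply $\|q\|\le R$. Otherwise we would have sequences with $K_k\to0$ and $\|q_k\|\to\infty$, and Proposition 5 would contradict the gap $h$.

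By Theorem A, $F_0$ maps the ball $\|q\|\le R$ into some $\mathcal I(r',h')$, where we may take $h'\le1$. Let $N=N_{R+1}$. For $q$ in this ball, draw circles of radius $h'/3$ about the first $N$ eigenvalues of $L_j(q,0)$.

On these circles the resolvent of $L_j(q,0)$ has norm at most $3/h'$. It is also uniformly bounded from $L^2$ to $L^\infty$, because $\|y\|_\infty\le C_R(\|L_j(q,0)y\|+\|y\|)$. So there is $\delta\in(0,1)$, independent of $q$, such that each circle encloses exactly one eigenvalue of $L_j(q+p,K)$ whenever $p$ and $K$ are complex, $\int p=0$, and $\|p\|,\|K\|_2<\delta$.

Together with Lemma 1, this shows that $\Lambda(q+p,K)=(\lambda_{n,j}-e_{n,j})_{n,j}$ is a holomorphic map into $\ell^2\oplus\ell^2$, bounded uniformly in $q$. For real arguments it corresponds to the increasing enumerations. Cauchy's estimates give, for $\|q\|\le R$ and $\|K\|_2\le\delta/2$,
$$\|\partial_K\Lambda(q,K)\|\le C,\qquad\|\partial_q\Lambda(q,K)-\partial_q\Lambda(q,0)\|\le C\|K\|_2 .$$
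Integrate these bounds along segments and apply Theorem A. For $\varepsilon\le\min(\varepsilon_0,\delta/2)$ we get
$$\|q-\tilde q\|\le C\|\Lambda(q,0)-\Lambda(\tilde q,0)\|\le C'\big(\|\sigma-\tilde\sigma\|+\|K-\tilde K\|_2+\varepsilon\|q-\tilde q\|\big).$$
Choosing also $\varepsilon\le1/(2C')$ gives the estimate, and hence uniqueness. ∎

## 7. Proof of Theorem 4

### Part (a)

As in [5], the counterexample comes from an eigenfunction of an auxiliary integral operator. Here it is continued by bifurcation.

**Step 1: reflection.** Put $q^\vee(x)=q(\pi-x)$. Let $y$ and $w$ solve the equation with potentials $q$ and $q^\vee$ respectively, for the same $M$ and $\lambda$. Since convolution is commutative and associative,
$$\int_0^\pi\big[w(\pi-x)y''(x)-w''(\pi-x)y(x)\big]dx=0.$$
Integrating by parts,
$$w(0)y'(\pi)+w'(0)y(\pi)=w(\pi)y'(0)+w'(\pi)y(0).$$
Thus $\Phi(\lambda;q^\vee,M)$ is obtained from $\Phi(\lambda;q,M)$ by swapping the diagonal entries.

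It therefore suffices to find $q\ne0$ with $q^\vee=-q$ such that
$$E(\lambda):=S'(\pi,\lambda;q,M)-S'(\pi,\lambda;-q,M)\equiv0 .$$
Parametrize potentials with $q^\vee=-q$ by $f(\tau)=q((\pi+\tau)/2)$, where $f\in L^2(0,\pi)$. Take $M=cm$, where $c$ is a parameter and $m\in C_c^\infty(\pi/2,\pi)$ is real.

By (4), $\rho E(\rho^2)$ is odd, entire, and of exponential type at most $\pi$. On the real axis it equals $\int_0^\pi f(\tau)\sin\rho\tau\,d\tau+O(1/|\rho|)$. The Paley–Wiener theorem gives
$$E(\lambda)=\int_0^\pi\Gamma(f,c)(t)\,s(t)\,dt,\qquad\Gamma(f,c)\in L^2(0,\pi).$$
The map $\Gamma$ is bounded on bounded complex sets, and its sine coefficients are entire in $(f,c)$. So $\Gamma$ is analytic. It is real for real arguments, and $\Gamma(0,c)=0$. We need a real zero of $\Gamma$ with $f\ne0$.

**Step 2: linearization.** For $q=0$ we have $S=s+c\,m*s*s$, because $m*m=0$ on $[0,\pi]$. The variation of $S$ in the direction $q$ is $S*(qS)$. So the variation of $E$ is
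$$2\int_0^\pi q(x)S'(\pi-x)S(x)\,dx=\int_0^\pi f(\tau)\big[S'(v)S(x)-S(v)S'(x)\big]d\tau,$$
where $x=(\pi+\tau)/2$ and $v=(\pi-\tau)/2$ in the second integral. Since $v<\pi/2$, we have $S(v)=s(v)$.

The identity $(s*s)'(u)=\frac u2s(u)$ and the product-to-sum formulas give
$$s'(v)(s*s)(u)-s(v)(s*s)'(u)=-\frac14\int_{v-u}^{v+u}(u+v-t)s(t)\,dt .$$
Apply this with $u=x-b>0$. Then $v+u=\pi-b$ and $v-u=b-\tau$, so the bracket equals
$$s(\tau)-\frac c4\int m(b)\,1_{\{\tau>2b-\pi\}}\int_{b-\tau}^{\pi-b}(\pi-b-t)s(t)\,dt\,db .$$
Since $s$ is odd, we obtain $\partial_f\Gamma(0,c)=I-cT$. Here $T=\int m(b)T_b\,db$ and, with $f$ extended by zero,
$$(T_bf)(t)=\frac{(\pi-b-t)_+}4\int_{b-t}^\infty f-\frac{\pi-b+t}4\int_{b+t}^\infty f,\qquad0<t<\pi .$$

**Step 3: a simple eigenvalue.** Fix $b$ with $\max(a,\pi/2)<b<2\pi/3$. The interval $I_b=(2b-\pi,\pi-b)$ is nonempty exactly because $b<2\pi/3$.

The operator $T_b$ maps $L^2(0,\pi)$ into $L^2(0,\pi-b)$, and maps the latter space into $L^2(I_b)$. So all its root vectors for nonzero eigenvalues lie in $L^2(I_b)$. On that space its kernel is
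$$\tfrac14(\pi-b-t)\,1_{\{t+\tau>b\}}.$$
The kernel of $T_b^2$ is therefore strictly positive on $I_b\times I_b$. By Jentzsch's theorem on positive kernels, $T_b^2$ has an algebraically simple positive eigenvalue. Hence $T_b$ has an algebraically simple real nonzero eigenvalue.

The map $b\mapsto T_b$ is continuous in the Hilbert–Schmidt norm. Choose $m\ge0$ of integral one, supported close enough to $b$. Then $T$ also has an algebraically simple real eigenvalue $\mu\ne0$.

At $c=1/\mu$, the operator $\partial_f\Gamma(0,c)$ has a one-dimensional kernel, spanned by some $f_0$, and a range of codimension one. By algebraic simplicity, $\partial_c\partial_f\Gamma(0,c)f_0=-\mu f_0$ is not in this range. These are the hypotheses of the Crandall–Rabinowitz theorem [4, Theorem 1.7]. It gives real zeros of $\Gamma$ with $f\ne0$ arbitrarily close to $(0,1/\mu)$. This proves (a).

### Part (b)

On $[0,2\pi/3]$, a solution $y$ coincides with the solution $y_0$ of the classical equation with the same initial data. Let $g(\cdot,x)$ be the classical solution with Cauchy data $(0,1)$ at $x$. Variation of constants gives, for $i=0,1$,
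$$y^{(i)}(\pi)=y_0^{(i)}(\pi)+\int_{2\pi/3}^\pi\partial_1^ig(\pi,x)\int_0^{x-2\pi/3}M(x-t)y_0(t)\,dt\,dx .$$
Hence $\Phi(\lambda;q,M)=\Phi(\lambda;q,0)+\Xi(\lambda;q)$, where $\Xi$ depends on $q$ only through its values on $(0,\pi/3)\cup(2\pi/3,\pi)$. Since $\pi-x+t\le\pi/3$ in the integral, $\Xi(-\kappa^2;q)=O(e^{\pi\kappa/3})$ as $\kappa\to+\infty$.

Suppose that $q$ and $\tilde q$ give the same $\Phi$. Their classical monodromy matrices then differ by $O(e^{\pi\kappa/3})$. The classical Weyl functions at the two endpoints are $-\Phi_{11}/\Phi_{12}$ and $-\Phi_{22}/\Phi_{12}$, computed with $M=0$. For $q$ and $\tilde q$ they therefore differ by $O(\kappa^2e^{-2\pi\kappa/3})$.

Simon's local Borg–Marchenko theorem [16] (see also [7]) states that two potentials agree a.e. within distance $\alpha$ of an endpoint if their Weyl functions there differ by $O(e^{-2(\alpha-\epsilon)\kappa})$ for every $\epsilon>0$. Thus $q=\tilde q$ on $(0,\pi/3)\cup(2\pi/3,\pi)$.

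It follows that $\Xi(\cdot\,;q)=\Xi(\cdot\,;\tilde q)$, so the classical monodromy matrices coincide. Borg's theorem gives $q=\tilde q$. ∎
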